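# Nearest neighbor classification in finite dimensional spaces: minimax optimality for every tail, margin and smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary classification in $\mathbb R^d$ under the smoothness, margin, minimal mass and tail assumptions of Gadat, Klein and Marteau. We introduce a weighted nearest neighbor rule that uses no information on the marginal density, the margin or the tail. We prove that it is minimax, up to constant factors in the risk, the sample size and the constants of the class, for every tail function, margin exponent and Hölder exponent. We give an integral formula for the minimax risk, exact up to constants whenever it is large compared with $n^{-(1+\alpha)/(2+\alpha)}$, where $\alpha$ is the margin exponent. For polynomial tails we determine the rate for all values of the exponents. Beyond an explicit threshold the usual formula fails: the exponent of the rate jumps at finitely many values of $\alpha$, and the rate then becomes exponential.

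## 1. Introduction

In binary supervised classification, one observes $n$ independent copies of a pair $(X,Y)\in\mathbb R^d\times\{0,1\}$ and must guess the label of a new point. The attainable accuracy depends on the smoothness $\beta$ of the regression function $\eta(x)=\mathbb E[Y|X=x]$, on the margin exponent $\alpha$ [MT99], and on the density $\mu$ of $X$. When $\mu$ is not bounded from below, some predictions have to be made where the sample is sparse. Earlier work deals with this in three ways.

- *Compact supports.* For densities bounded from below on a regular set, Audibert and Tsybakov [AT07] obtain the rate $n^{-\beta(1+\alpha)/(2\beta+d)}$ and prove it optimal when $\alpha\beta\le d$. For densities that are only bounded from above, they obtain $n^{-\beta(1+\alpha)/((2+\alpha)\beta+d)}$.
- *Joint conditions on $\eta$ and $\mu$.* The smoothness of $\eta$ is measured through the mass of balls in [CD14] and [DGW18]. Expansions of the risk under differentiability conditions are given in [CBS20].
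- *Tail conditions.* Gadat, Klein and Marteau [GKM16] assume a minimal mass property and a bound $\mathbb P(\mu(X)<\epsilon)\le\psi(\epsilon)$. For $\beta=1$ and $\psi(\epsilon)=\epsilon$, they prove the lower bound $n^{-(1+\alpha)/(2+\alpha+d)}$. They reach it, up to a logarithm, with a nearest neighbor rule that knows $\mu$ and $\alpha$. For general $\psi$ their bounds do not match.

The closest later results concern $\psi(\epsilon)=\epsilon^\gamma$. Zhao and Lai [ZL21] work with a second order bound on the bias of ball averages, which plays the role of $\beta=2$. Under one more condition on $\mu$, they obtain the upper bounds of Theorem 4.3 i)–iii) below without knowing $\mu$. Their lower bound requires $\gamma(2\alpha-d)\le2\alpha$ and misses a logarithm at the critical value of $\gamma$. Reeve, Cannings and Samworth [RCS21] treat $\beta\le1$ and also adapt to $\beta$. Their minimax theorem holds up to logarithms and assumes $\alpha\beta\le d$ and $\gamma>\beta/(2\beta+d)$. Related regression bounds, for $\beta\le 1$ and a two-sided mass condition, are in [Z26].

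We keep the assumptions of [GKM16] and allow any $\beta>0$. Our contributions are of three kinds.

**Optimality for every tail.** One rule is minimax up to constants for all $\psi$, $\alpha$, $\beta$ and $d$ (Theorem 4.1). No relation between the exponents is needed, and $\psi$ is only assumed to be monotone. For $\beta\le1$ the rule is a majority vote among a data-driven number of neighbors.

**An explicit rate.** Up to constants and an additive term $n^{-(1+\alpha)/(2+\alpha)}$, the minimax risk is
$$\rho_n=\int_0^1\min\Big\{t^\alpha,\ \psi\Big(\frac1{n\,t^{2+d/\beta}}\Big)\Big\}\,dt$$
(Theorem 4.2). In particular, the critical logarithm of [ZL21] also appears in our lower bound.

**All rates for polynomial tails.** Theorem 4.3 gives the rate for every $(\alpha,\beta,\gamma,d)$. It shows that the restrictions in earlier lower bounds reflect a real transition. Indeed, when $\gamma>1$ and $\alpha\beta>d\gamma/(\gamma-1)$, the true rate is strictly faster than the usual formula.

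Section 2 presents the model and the rule. Section 3 states a pointwise error bound, and Section 4 contains the minimax results and examples. The proofs are gathered in Appendix A.

We write $|\cdot|$ for the sup norm on $\mathbb R^d$ and $B(x,r)$ for its open balls. For a ball $B$, $kB$ is the concentric dilate and $\|g\|_B=\sup_B|g|$. A density is identified with its measure, so that $\mu(B)=\mathbb P(X\in B)$. The constants $c,C>0$ may change from line to line. They may depend on $d,\alpha,\beta,L,M,\kappa$, and on $\gamma$ for polynomial tails, but not otherwise on $\psi$, and never on $n$ or on the distribution. We write $a\asymp b$ if $cb\le a\le Cb$.

## 2. Statistical setting and classification rule

### 2.1. The classification problem

Put $f=2\eta-1$. The Bayes classifier is $\Phi^*=\mathbf 1_{\{f>0\}}$. A classifier $\Phi_n$ built from the sample $(X_i,Y_i)_{i\le n}$ has expected excess risk
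$$\mathcal E(\Phi_n)=\int|f(x)|\,\mathbb P\big(\Phi_n(x)\ne\Phi^*(x)\big)\,\mu(x)\,dx .$$
The minimax risk over a set $\mathcal F$ of pairs $(\mu,f)$ is $\delta_n(\mathcal F)=\inf_{\Phi_n}\sup_{\mathcal F}\mathcal E(\Phi_n)$.

### 2.2. Baseline assumptions

Fix $\alpha,\beta,M,\kappa>0$ and $L\ge1$, and set
$$\ell=\lceil\beta\rceil-1,\qquad q=2+d/\beta .$$
Let $T_xg$ be the Taylor polynomial of degree $\ell$ of $g$ at $x$. The Hölder class $\Sigma(\beta,L)$ consists of the functions $g\in C^\ell(\mathbb R^d)$ such that $|g(y)-T_xg(y)|\le L|y-x|^\beta$ for all $x,y$.

**Assumption A1** (Smoothness). *The function $f:\mathbb R^d\to[-1,1]$ belongs to $\Sigma(\beta,L)$.*

**Assumption A2** (Margin). *$\mu(0<|f|\le t)\le Mt^\alpha$ for all $t>0$.*

**Assumption A3** (Minimal mass). *$\mu(B(x,r))\ge\kappa\,\mu(x)\,r^d$ for all $x\in\mathbb R^d$ and $0<r\le1$.*

For $\beta=1$ these are the assumptions of [GKM16], with the range of radii in A3 taken uniform over the class. Note that A3 implies $\mu\le1/\kappa$.

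### 2.3. The multiscale nearest neighbor rule

The elements of $\mathcal T=\{1,\frac12,\frac14,\dots\}$ are called *levels*. To a level $t$ we associate the radius $h_t=(t/(8L))^{1/\beta}$. Let $W_t(x)$ be the set of vectors $\lambda\in\mathbb R^n$ such that $\lambda_i=0$ whenever $X_i\notin B(x,h_t)$, and
$$\Big|\sum_i\lambda_ig(X_i)-g(x)\Big|\le\frac t4\qquad\text{for all }g\in\Sigma(\beta,L).$$
This set is closed and convex. If it is not empty, let $\lambda$ be its element of smallest Euclidean norm and put
$$\hat f_t(x)=\sum_i\lambda_i(2Y_i-1).$$
Otherwise put $\hat f_t(x)=0$. Let $\hat t$ be the largest level $t$ with $|\hat f_t(x)|\ge t/2$. The rule is
$$\hat\Phi_n(x)=\mathbf 1_{\{\hat f_{\hat t}(x)>0\}},$$
with $\hat\Phi_n(x)=0$ if there is no such level. Its only inputs are the data, $\beta$ and $L$.

For $\beta\le1$, the constant functions force $\sum_i\lambda_i=1$, and uniform weights on $B(x,h_t)$ are allowed. They are therefore the minimizer, and $\hat\Phi_n$ is an ordinary $k$-nearest neighbor vote with a local choice of $k$.

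Minimizing the variance under a worst-case bias constraint goes back to [SY78] and [D94]. Other local choices of $k$, based on the distances to the neighbors or on the significance of the vote, appear in [K11], [BDFM19] and [RCS21].

## 3. Pointwise error under the minimal mass assumption

Local polynomial fits usually require a lower bound on the density over a set of regular shape. The next result shows that A3 alone is enough. Define
$$\mu_t(x)=\sup_{B(x,h_t/2)}\mu\ \ge\ \mu(x).$$

**Theorem 3.1.** *Assume A1 and A3. If $t\in\mathcal T$ and $|f(x)|\ge t$, then*
$$\mathbb P\big(\hat\Phi_n(x)\ne\Phi^*(x)\big)\le C\exp\big(-c\,n\,\mu_t(x)\,t^q\big).$$

Having $\mu_t(x)$ here, rather than $\mu(x)$, matters for light tails. To integrate this bound, set
$$S_t=\{t\le|f|<2t\},\qquad F_s=\bigcup_{t\in\mathcal T}\{x\in S_t:\ n\mu_t(x)t^q<s\},\qquad m(t,\epsilon)=\mu\big(S_t\cap\{\mu_t<\epsilon\}\big).$$
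Splitting according to the integer part of $n\mu_t(x)t^q$ gives
$$\mathcal E(\hat\Phi_n)\le C\sum_{s=1}^\infty e^{-cs}\int_{F_s}|f|\,d\mu\le C\sum_{s=1}^\infty e^{-cs}\sum_{t\in\mathcal T}t\,m\Big(t,\frac s{nt^q}\Big).\tag{3.1}$$

## 4. General tails

### 4.1. The tail assumption

A *tail function* is any nondecreasing $\psi:(0,\infty)\to[0,\infty)$ with $\psi(1)\ge1$. The last condition fixes the unit of length: nothing is assumed about density values above $1$.

**Assumption A4** (Tail). *$\mu(\{\mu<\epsilon\})\le\psi(\epsilon)$ for all $\epsilon>0$.*

Let $\mathcal F=\mathcal F(L,M,\kappa,\psi)$ be the set of pairs satisfying A1–A4. The worst-case risk of our rule is $\bar\delta_n(\mathcal F)=\sup_{\mathcal F}\mathcal E(\hat\Phi_n)$.

### 4.2. Minimax rates of convergence

#### 4.2.1. Optimality of the rule

**Theorem 4.1.** *For all $d,\alpha,\beta,L,M,\kappa$ there is a constant $C\ge1$ such that, for every tail function $\psi$ and every $n\ge1$,*
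$$\bar\delta_n\big(\mathcal F(L,M,\kappa,\psi)\big)\le C\,\delta_{\lfloor n/C\rfloor}\big(\mathcal F(CL,CM,\kappa/C,C\psi)\big).$$

The proof does not compute either side. It starts from an arbitrary pair in $\mathcal F$ and builds a family of laws on which every classifier loses as much as the first bound in (3.1). The main difficulty is to move mass away from the new decision boundaries, as A2 requires, while preserving A3 and A4.

#### 4.2.2. An explicit rate

In the next two theorems, the upper bounds hold for all $L,M,\kappa$. The lower bounds hold as soon as $L$, $M$ and $1/\kappa$ exceed a constant that depends only on $d,\alpha,\beta$, and on $\gamma$ in Theorem 4.3.

**Theorem 4.2.** *For every tail function $\psi$ and every $n\ge1$,*
$$c\,\rho_n-Cn^{-\frac{1+\alpha}{2+\alpha}}\le\delta_n(\mathcal F)\le\bar\delta_n(\mathcal F)\le C\rho_n,\qquad\rho_n=\int_0^1\min\Big\{t^\alpha,\psi\Big(\frac1{nt^q}\Big)\Big\}dt .$$

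We always have $\rho_n\ge cn^{-(1+\alpha)/q}$. If $\psi(\epsilon)/\epsilon$ is bounded from below on $(0,1]$, then $\rho_n$ is at least of order $n^{-(1+\alpha)/(q+\alpha)}$. Hence $\rho_n$ is the exact rate for every $\psi$ when $\alpha\beta<d$, and for every $\alpha,\beta$ when the tail is at least as heavy as $\psi(\epsilon)=\epsilon$.

#### 4.2.3. Polynomial tails

For $\psi(\epsilon)=\epsilon^\gamma$, define
$$D=\frac{d\gamma}{\gamma-1}\quad\text{if }\gamma>1,\qquad D=\infty\quad\text{if }\gamma\le1 .$$
A constant factor in $\psi$ can be removed by a dilation of $\mathbb R^d$.

**Theorem 4.3.** *Let $\psi(\epsilon)=\epsilon^\gamma$ with $\gamma>0$, and let $n\ge2$. In cases i)–iv), both $\delta_n(\mathcal F)$ and $\bar\delta_n(\mathcal F)$ are of the stated order, up to constants.*

*i) If $\gamma<\frac\beta{2\beta+d}$, the order is $n^{-\gamma}$.*

*ii) If $\gamma=\frac\beta{2\beta+d}$, it is $n^{-\gamma}\log n$.*

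*iii) If $\gamma>\frac\beta{2\beta+d}$ and $\alpha\beta\le D$, it is $n^{-\frac{\beta(1+\alpha)}{2\beta+d+\alpha\beta/\gamma}}$.*

*iv) If $\alpha\le D<\alpha\beta$, it is $n^{-\frac{\beta(1+\bar\alpha)}{2\beta+d+\theta}}$, where*
$$K=\Big\lfloor\frac D\alpha\Big\rfloor,\qquad\bar\alpha=\alpha\vee\frac1K,\qquad A=\beta\Big(\bar\alpha-\frac1K\Big),\qquad\theta=\min\Big\{A,\ \frac{A+1}\gamma,\ D-d\Big\}.$$

*v) If $D<\alpha$ and $D<\alpha\beta$, then $ce^{-n}\le\delta_n(\mathcal F)\le\bar\delta_n(\mathcal F)\le Ce^{-cn}$.*

The five cases exhaust all values of the exponents. In case iv) we have $\theta\le D-d=D/\gamma<\alpha\beta/\gamma$, so the formula of case iii) fails as soon as $\alpha\beta>D$.

The mechanism is as follows. Together, A3 and A4 force balls of radius $r$ centered on the support to have mass at least $cr^D$. If $\alpha\beta>D$, the margin assumption then keeps some derivative of $f$ of order at most $\lfloor D/\alpha\rfloor$ away from zero. In case v), that derivative is $f$ itself.

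**Remark 4.1.** Theorem 4.5 i) of [GKM16] states a polynomial lower bound for $\beta=1$ and every $\gamma$. By case v), it cannot hold for $\alpha>D$ when the constants in A3 and A4 are uniform over the class. In that range, the number of balls in its construction tends to zero.

### 4.3. Typical examples

For $\beta=1$ and any $\alpha$, Theorem 4.2 gives the following exact rates. The first row is the rate of [GKM16, Theorem 4.4], attained here without the logarithm and without knowing $\mu$ or $\alpha$.

| Order of $\psi(\epsilon)$ near $0$ | Typical marginal | Minimax rate |
|---|---|---|
| $\epsilon$ | Laplace | $n^{-(1+\alpha)/(2+\alpha+d)}$ |
| $\epsilon\log^p(1/\epsilon)$ | Gaussian, Gamma | $(n^{-1}\log^pn)^{(1+\alpha)/(2+\alpha+d)}$ |
| $\epsilon^{1/(2+d)}$ | critical Pareto | $n^{-1/(2+d)}\log n$ |
| $1/\log(1/\epsilon)$ | logarithmic tail | $1/\log n$ |

To illustrate Theorem 4.3, take $d=\beta=2$ and $\gamma=3$, so that $D=3$.

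| Margin | $\alpha\le\frac32$ | $\frac32<\alpha\le2$ | $2\le\alpha\le3$ | $\alpha>3$ |
|---|---|---|---|---|
| Rate | $n^{-\frac{3(1+\alpha)}{9+\alpha}}$ | $n^{-\frac{6(1+\alpha)}{17+2\alpha}}$ | $n^{-\frac{2(1+\alpha)}7}$ | exponential |

The exponent jumps from $5/7$ to $3/4$ at $\alpha=3/2$, and it exceeds $1$ for $\alpha>5/2$.

Two questions are left open. We do not study adaptation to $\beta$ and $L$. Also, for irregular tails with rates faster than $n^{-(1+\alpha)/(2+\alpha)}$, Theorem 4.1 gives optimality but no closed formula.

## Appendix A. Proofs

### A.1. Proofs of the lower bounds

#### A.1.1. Common structure

As in [AT07], we use Assouad's method. Let $U_1,\dots,U_p$ be disjoint sets. Let $(\mu,f_\xi)$, $\xi\in\{-1,1\}^p$, be elements of $\mathcal F$ with $|f_\xi|\le1/2$. Suppose that $f_\xi=f_{i,\xi_i}$ on $U_i$ and that $f_\xi$ does not depend on $\xi$ elsewhere. Then
$$\delta_n(\mathcal F)\ge\frac14\sum_i\exp\Big(-\frac{4n}3\int_{U_i}(f_{i,+}-f_{i,-})^2d\mu\Big)\int_{U_i\cap\{f_{i,+}f_{i,-}<0\}}|f_{i,+}|\wedge|f_{i,-}|\,d\mu .\tag{A.1}$$
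To see this, average the risk over $\xi$ and pair the vectors that differ only in coordinate $i$. The Kullback–Leibler divergence $\mathrm{KL}$ between the two samples is at most $\frac{4n}3\int_{U_i}(f_{i,+}-f_{i,-})^2d\mu$. The two error probabilities of any test add up to at least $e^{-\mathrm{KL}}/2$ [T09, Lemma 2.6].

**Normalization.** Suppose that $\nu\ge0$ has total mass $Z\asymp1$, satisfies A3 with a constant $c$, and obeys $\nu(\{\nu<\epsilon\})\le C\psi(\epsilon)$. Suppose also that $|f_\xi|\le C$, $f_\xi\in\Sigma(\beta,C)$ and $\nu(0<|f_\xi|\le t)\le Ct^\alpha$. Divide $\nu$ by $Z$, divide $f_\xi$ by $2C$, and contract $\mathbb R^d$ by a small constant factor $\vartheta$. The new density has tail function at most $C\psi(Z\vartheta^d\epsilon)$. The new pairs therefore lie in $\mathcal F(C,C,c,C\psi)$, and in $\mathcal F(C,C,c,\psi)$ if $\psi(\epsilon)=\epsilon^\gamma$. The integrals in (A.1) change only by constant factors.

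**A bump function.** Fix a smooth $\varphi:\mathbb R^d\to[0,1]$ that equals $1$ on $B(0,2)$, has compact support in $B(0,3)$, and satisfies $\nabla\varphi\ne0$ wherever $0<\varphi<1$. A product of one-dimensional bumps will do.

#### A.1.2. Lower bounds in Theorem 4.2 and in Theorem 4.3 i)–iii), v)

**Proposition A.1.** *Let $J\subset\mathcal T$ be finite. For $t\in J$, let $\epsilon_t\in(0,1]$ be nonincreasing in $t$, and put $v_t=t^\alpha\wedge\psi(\epsilon_t)$. Suppose that $\epsilon_tt^{d/\beta}\le v_t$ and $n\epsilon_tt^q\le s$ for all $t\in J$. If $L$, $M$ and $1/\kappa$ are large enough, then $\delta_n(\mathcal F)\ge ce^{-s}\sum_{t\in J}tv_t$.*

*Proof.* Scan $J$ downwards. Keep its first level, and then every level whose $v_t$ is at least twice that of the last level kept. This retains at least a third of $\sum tv_t$. We may thus assume that any sum of distinct $v_t$'s is at most twice its largest term.

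*The density.* Let $a_t$ be the power of $2$ in $(t^{1/\beta}/4,\,t^{1/\beta}/2]$. A cell of level $t$ is a dyadic cube of side $a_t$. Its core, the concentric cube of side $a_t/2$, carries the density $\epsilon_t$, and the rest of the cell is empty. A core has mass at most $v_t/4$. We can therefore choose the number of cells of level $t$ so that their total mass lies in $[v_t/8,v_t/4]$.

All these cells have total mass at most $1/2$. Add background cells, of the smallest side used and of total volume $1$. Spread the remaining mass uniformly on their cores, where the density is then at least $1$.

We arrange the cells along a Hilbert curve [B69]. This is a continuous map $\pi$ from $[0,2^{j_0d}]$ onto $[0,2^{j_0}]^d$, with $j_0$ as large as needed. For each integer $j\le j_0$, it puts the dyadic intervals of length $2^{jd}$ in bijection with the dyadic cubes of side $2^j$. Consequently $|\pi(u)-\pi(u')|\le4|u-u'|^{1/d}$. Allocate consecutive intervals to the cells, by decreasing level, with the background last. Along the curve, the sides are nonincreasing and the core densities are nondecreasing.

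*Minimal mass.* Let $x=\pi(u)$ lie in the core of a cell of side $a$, with $u$ in the interval of that cell. If $r\le2a$, the core fills a volume at least $(r/4)^d$ of $B(x,r)$. If $2a<r\le1$, consider the cells covering the parameter interval $[u,u+(r/8)^d]$. In the second half of the background, use $[u-(r/8)^d,u]$ instead. These cells lie in $B(x,r)$ and their cores have density at least $\mu(x)$. Hence A3 holds with $\kappa=16^{-d}$.

*Tail.* For $\epsilon\le1$, we have $\mu(\{\mu<\epsilon\})\le\sum_{\epsilon_t<\epsilon}v_t/4\le\psi(\epsilon)$. For $\epsilon>1$ there is nothing to prove.

*Smoothness and margin.* On a cell $U_i$ of level $t$ and center $x_i$, set $f_\xi(x)=\xi_i\frac t2\varphi(8(x-x_i)/a_t)$. Set $f_\xi=0$ elsewhere, including on the background. Then $f_\xi\in\Sigma(\beta,C)$ and $\mu(0<|f_\xi|\le u)\le\sum_{t\le2u}v_t/4\le(2u)^\alpha$.

Each exponential in (A.1) is at least $e^{-s}$, and the result follows. ∎

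By monotonicity of $\psi$,
$$\rho_n\asymp\sum_{t\in\mathcal T}t\,\min\{t^\alpha,\psi(1/(nt^q))\}.\tag{A.2}$$
For Theorem 4.2, take $\epsilon_t=1\wedge(nt^q)^{-1}$ and $s=1$. A level that violates $\epsilon_tt^{d/\beta}\le v_t$ has $v_t\le t^\alpha\wedge(nt^2)^{-1}$. Such levels contribute at most $Cn^{-(1+\alpha)/(2+\alpha)}$ to (A.2). Proposition A.1 applies to any finite set of the other levels, which proves the lower bound.

For $\psi(\epsilon)=\epsilon^\gamma$, the two terms in $\rho_n$ cross at $\tau=n^{-1/(q+\alpha/\gamma)}$. Hence
$$\rho_n\asymp n^{-\gamma}\ \text{ if }q\gamma<1,\qquad\rho_n\asymp n^{-\gamma}\log n\ \text{ if }q\gamma=1,\qquad\rho_n\asymp\tau^{1+\alpha}\ \text{ if }q\gamma>1.\tag{A.3}$$
In cases i) and ii) we have $\gamma<1/2$, so the remainder in Theorem 4.2 is negligible for large $n$. In case iii), use the single level $t\in(\tau/2,\tau]$ with $\epsilon_t=t^{\alpha/\gamma}$ and $s=1$. The condition $\epsilon_tt^{d/\beta}\le t^\alpha$ follows from $\alpha\beta\le D$. Finally, $J=\{1\}$, $\epsilon_1=1$ and $s=n$ give $\delta_n(\mathcal F)\ge ce^{-n}$. This settles case v), and bounded values of $n$ in all cases.

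#### A.1.3. Lower bound in Theorem 4.3 iv)

*Calibration.* Put
$$h=n^{-1/(2\beta+d+\theta)},\qquad k=\beta/K>1,\qquad u_0=h^k,\qquad a=K\bar\alpha\in[1,D],\qquad b=1/(\gamma-1).$$
Then $A=k(a-1)$ and $D-d=bd$. We may assume that $n$ is so large that $u_0\le h/4$. Let
$$\varrho=\min\{A-\theta,(d-1)k\},\qquad R=h^{\varrho/(d-1)}\in[u_0,1],\qquad\epsilon=h^{A-\varrho},$$
with $R=1$ if $d=1$. We claim that
$$\epsilon R^{d-1}u_0=u_0^a,\qquad\epsilon\le h^\theta,\qquad(hR^{d-1})^b\le h^\theta,\qquad(u_0R^{d-1})^b\le\epsilon .\tag{A.4}$$
The first two relations are immediate. The last two read $b(1+\varrho)\ge\theta$ and $b(k+\varrho)\ge A-\varrho$. If $\varrho=A-\theta$, the former is equivalent to $\theta\le(A+1)/\gamma$, and it implies the latter. If $\varrho=(d-1)k$, the former follows from $\theta\le bd$, and the latter is equivalent to $a\le D$.

*The density.* Write $x=(z,u)\in\mathbb R^{d-1}\times\mathbb R$. Define the nondecreasing functions
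$$V(u)=u(R+u)^{d-1},\qquad e(u)=\epsilon\vee V(u)^b .$$
By (A.4) and $\theta\le bd$, we have $e(u_0)\le C\epsilon$ and $e(h)\le Ch^\theta$. Let $z_i$ run over $h\mathbb Z^{d-1}\cap[-R/2,R/2]^{d-1}$, and define
$$G=\{4u_0\le u\le2,\ |z|\le R+u\},\qquad G_i=\{0\le u\le u_0,\ |z-z_i|\le(R\wedge h)/4\}.$$
Set $\nu(z,u)=e(u)$ on $G\cup\bigcup_iG_i$ and $\nu=0$ elsewhere. The total mass is of order $1$, and $\sum_i\nu(G_i)\asymp u_0^a$. The part of the support below height $u$ has volume at most $CV(u)$.

*Tail.* The set $\{0<\nu<y\}$ is contained in $\{V(u)<y^{\gamma-1}\}$. Its mass is therefore at most $Cy^\gamma$.

*Minimal mass.* Let $x=(z,u)$ be in the support and let $r\le1$.

- If $x\in G_i$ and $r<8u_0$, use the box $G_i$. Its sides are at least $u_0/2$, and $\nu\asymp\epsilon$ on it.
- If $u\ge1$, use the convex body $G\cap\{u\ge1\}$. Its volume and diameter are of order $1$, and $\nu\asymp1$ on it.
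- Otherwise, the box $\{|z'-z|<r/2,\ u+r/2<u'<u+r\}$ lies in $G\cap B(x,r)$, and $\nu\ge\nu(x)$ on it.

In each case $\nu(B(x,r))\ge c\,\nu(x)r^d$.

*Smoothness and margin.* Let $\chi$ be a fixed smooth compactly supported function equal to $1$ on $[-3,3]^d$. With $x_i=(z_i,0)$, set
$$f_\xi(x)=u^K\chi(x)+2h^\beta\sum_i\xi_i\,\varphi\big(8(x-x_i)/h\big).$$
These functions are bounded by $C$ and lie in $\Sigma(\beta,C)$. Since $h^\beta=u_0^K$, we have $\xi_if_\xi\ge h^\beta$ on $G_i$ and $f_\xi\ge u^K/2$ on $G$.

The mass below height $u$ is at most $Ce(u)V(u)$. This quantity is at most $Cu^a$ for $u=u_0$ and for $u=2$. Its logarithm is a convex function of $\log u$, so the same bound holds on all of $[u_0,2]$. Since $|f_\xi|\ge\frac12(u\vee u_0)^K$ on the support, we obtain $\nu(|f_\xi|\le t)\le Ct^{\bar\alpha}\le Ct^\alpha$ for $t\le1$.

*Conclusion.* Take $U_i=B(x_i,h/2)$. Then $nh^{2\beta}\nu(U_i)\le Cnh^{2\beta+d+\theta}=C$. After normalization, (A.1) gives $\delta_n(\mathcal F)\ge ch^\beta u_0^a=ch^{\beta(1+\bar\alpha)}$. ∎

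#### A.1.4. Proof of Theorem 4.1

Fix $(\mu,f)\in\mathcal F$ and $s\ge1$, and write $F=F_s$. We show that, for a class $\mathcal F'=\mathcal F(C,C,c,C\psi)$ and every $n'\ge0$,
$$\delta_{n'}(\mathcal F')\ge c\,e^{-Csn'/n}\int_F|f|\,d\mu .\tag{A.5}$$
The theorem follows by inserting (A.5) in the first bound of (3.1), with $n'=\lfloor n/C'\rfloor$ and $C'$ so large that the series in $s$ converges.

**Step 1: choice of the cells.** For a small constant $b>0$, define the $1$-Lipschitz function
$$H(y)=\sup_{x\in F}\big(b|f(x)|^{1/\beta}-|y-x|\big)_+ .$$
It is positive on $F$. Apply Lemma A.2 to $H/100$, and split the cover into at most $C$ families whose tenfold dilates are disjoint. One of them contains finitely many balls $B(x_i,r_i)$, with $r_i=H(x_i)/100$, such that
$$\sum_i\int_{F\cap B(x_i,r_i)}|f|\,d\mu\ge c\int_F|f|\,d\mu .\tag{A.6}$$
Fix $i$, and write $r=r_i$ and $B_k=B(x_i,kr)$. If $b$ is small enough, then:

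(a) $|f|\le C_1r^\beta$ on $F\cap B_1$, for a constant $C_1$;

(b) $nr^{2\beta}\mu(B_4)\le Cs$;

(c) Lemma A.1 applies to $f$ on every ball contained in $B_4$, and in particular $f\ne0$ almost everywhere on $B_4$.

Property (a) holds because $b|f|^{1/\beta}\le H\le101r$ on $F\cap B_1$. For the others, choose $x\in F$ such that $R=b|f(x)|^{1/\beta}$ is at least $|x_i-x|+50r$. Let $t$ be the level with $x\in S_t$. For small $b$,
$$B_4\subset B(x,R)\subset B(x,h_t/2).$$
So $\mu<s/(nt^q)$ on $B_4$, and $r\le h_t$ gives (b). Moreover $\|f\|_{B(x,R)}\ge b^{-\beta}R^\beta$. By Lemma A.1, $\|f\|_B\ge cb^{-\beta}\sigma^\beta\ge\Lambda_0L\sigma^\beta$ for every ball $B\subset B(x,R)$ of radius $\sigma$. This gives (c).

**Step 2: two alternatives in each cell.** We construct functions $f_\pm$, equal to $f$ outside $B_3$, with $f_\pm-f\in\Sigma(\beta,C)$ and $|f_\pm-f|\le Cr^\beta$. We also construct a $\frac1{100}$-Lipschitz function $w\ge0$ that is positive exactly on $B_4$. They will have the following property, for a constant $\zeta>0$.

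(P) *Let $z\in B_4$ and $Q=B(z,w(z))$. Every ball $B(y,\sigma)\subset10Q$ contains a ball of radius $\zeta\sigma$ on which*
$$|f_+|\wedge|f_-|\ge c\,(\sigma/w(z))^{\beta+1}\,\|f\|_{10Q}.$$
*If $Q$ meets $F\cap B_1$, then also $f_+f_-<0$ on that ball.*

Any such $w$ satisfies $w\le4r/100$ and $10Q\subset B_4$. If $Q$ meets $B_1$, then $10Q\subset B_2$. If $10Q$ misses $B_3$, then (P) follows from (c). So we only consider balls $10Q$ that meet $B_3$. Put $\varphi_i(x)=\varphi((x-x_i)/r)$, and let $\Lambda$ be a large constant, fixed in the first case below.

*First case: $\|f\|_{B_4}>\Lambda r^\beta$.* Set $C_2=C_1+2$ and $f_\pm=f\pm C_2r^\beta\varphi_i$. Let $\rho(z)$ be the largest $\rho$ such that $B(z,\rho)\subset B_4$ and the oscillation of $f$ on $B(z,\rho)$ is at most $r^\beta$. Put $\rho=0$ outside $B_4$. This function is $1$-Lipschitz, and we take $w=\rho/100$.

If $Q$ meets $F\cap B_1$, then $|f|\le(C_1+1)r^\beta$ and $\varphi_i=1$ on $10Q$. So $f_-<0<f_+$ there.

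If $\|f\|_{10Q}\ge2(C_2+1)r^\beta$, then $|f_\pm|\ge\|f\|_{10Q}/2$ on all of $10Q$, and (P) holds. Otherwise, write $\rho=\rho(z)$. Lemma A.1 on $B_4$ gives
$$c\Lambda\rho^\beta\le\|f\|_{B(z,\rho)}\le(2C_2+3)r^\beta,$$
so $\rho\le C\Lambda^{-1/\beta}r$. For large $\Lambda$, the closure of $B(z,\rho)$ then lies inside $B_4$. By maximality of $\rho$, the oscillation of $f$ on this ball equals $r^\beta$. That of $C_2r^\beta\varphi_i$ is at most $Cr^\beta\rho/r\le r^\beta/2$. Hence
$$\|f_\pm\|_{B(z,\rho)}\ge r^\beta/4\ge c\Lambda\rho^\beta .$$
The Hölder constants of $f_\pm$ do not depend on $\Lambda$. So for large $\Lambda$, Lemma A.1 applies to both functions on $B(z,\rho)$. Apply it to $f_+$ inside $B(y,\sigma)$, and then to $f_-$ inside the ball obtained. Since $\|f\|_{10Q}\le Cr^\beta$, this proves (P).

*Second case: $\|f\|_{B_4}\le\Lambda r^\beta$.* Set $f_+=f$, $f_-=(1-2\varphi_i)f$ and $w(z)=\operatorname{dist}(z,B_4^c)/100$. For $y\in B_3$, the polynomial $T_yf$ is bounded by $(\Lambda+L)r^\beta$ on $B(y,r)$. By (A.8), the derivatives of $f$ of order $j\le\ell$ are at most $Cr^{\beta-j}$ on $B_3$. The Leibniz rule then gives $\varphi_if\in\Sigma(\beta,C)$.

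Since $10Q$ meets $B_3$, we have $w(z)\asymp r$. The smooth function $\varphi$ satisfies $|1-2\varphi|+|\nabla\varphi|\ge c$. So $B(y,\sigma)$ contains a ball of radius $c\sigma$ on which $|1-2\varphi_i|\ge c\sigma/r$. Inside that ball, apply Lemma A.1 to $f$ on $10Q$. This proves the inequality in (P). The sign condition holds because $f_-=-f_+$ on $B_2$.

**Step 3: the new density.** Let $f_\xi$ equal the alternative of sign $\xi_i$ on $U_i=B(x_i,4r_i)$, and $f$ elsewhere. Then $|f_\xi|\le C$ and $f_\xi\in\Sigma(\beta,C)$. Let $w$ now denote the maximum of the functions $w$ of the different cells. Mark the balls provided by (P), and apply Lemma A.3 with $N=(1+\alpha)(1+\beta)$. It gives a function $\nu$ of total mass $\asymp1$ that satisfies A3 and A4 up to constants.

We check the margin condition at a threshold $u>0$. Outside the cells nothing has changed. Inside, fix $j\ge0$ and consider the atoms of a ball $Q$ with $2^{-j-1}<\sigma_a/w_Q\le2^{-j}$. By (A.9), their total mass is at most $C2^{-jN}\mu(3Q)$. By (P), they can meet $\{|f_\xi|\le u\}$ only if $\|f\|_{10Q}\le C2^{j(\beta+1)}u$. In that case (c) gives $0<|f|\le C2^{j(\beta+1)}u$ almost everywhere on $3Q$. The balls $3Q$ have bounded overlap, so A2 yields
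$$\nu(0<|f_\xi|\le u)\le Mu^\alpha+C\sum_{j\ge0}2^{-jN}\big(2^{j(\beta+1)}u\big)^\alpha\le Cu^\alpha .$$

**Step 4: conclusion.** By (A.9), $\nu(U_i)\le C\mu(U_i)$. So by (b), the $i$-th exponential in (A.1), for sample size $n'$, is at least $e^{-Csn'/n}$. By (P) and the first inequality in (A.9), the integral that multiplies it is at least
$$c\sum_{Q\text{ meets }F\cap B(x_i,r_i)}\|f\|_{10Q}\,\mu(Q)\ge c\int_{F\cap B(x_i,r_i)}|f|\,d\mu .$$
Normalizing and using (A.6) proves (A.5). ∎

### A.2. Proofs of the upper bounds

*Proof of Theorem 3.1.* Suppose that $|\hat f_u(x)-f(x)|<u/2$ at every level $u\ge t$. Then $|\hat f_t(x)|>t/2$, so $\hat t\ge t$. It follows that $|\hat f_{\hat t}(x)|>|\hat f_{\hat t}(x)-f(x)|$, and the predicted sign is correct. Since $\mu_u\ge\mu_t$ for $u\ge t$, Proposition A.2 bounds the error probability by
$$C\sum_{j\ge0}\exp\big(-cn\mu_t(x)(2^jt)^q\big).$$
This gives the result if $n\mu_t(x)t^q\ge1$. Otherwise the result is trivial. ∎

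*Upper bounds in Theorem 4.2 and Theorem 4.3 i)–iii).* Assumptions A2 and A4 give $m(t,\epsilon)\le C\min\{t^\alpha,\psi(\epsilon)\}$. By (A.2), the inner sum in (3.1) is at most $C\rho_{n/s}$. The change of variable $t=s^{1/q}u$ shows that $\rho_{n/s}\le s^{(1+\alpha)/q}\rho_n$ for $s\ge1$. Summing over $s$ gives $\bar\delta_n(\mathcal F)\le C\rho_n$. Cases i)–iii) follow from (A.3). ∎

*Upper bound in Theorem 4.3 v).* Only the set $E=\{\mu>0,\ f\ne0\}$ contributes to the risk. Here $\lfloor D/\alpha\rfloor=0$, so Lemma A.5 gives a constant level $t$ with $|f|\ge t$ on $E$. Lemma A.4 gives $\mu_t\ge c$ on $E$. The bound follows from Theorem 3.1. ∎

*Upper bound in Theorem 4.3 iv).* We first prove three bounds:
$$m(t,\epsilon)\le C(\epsilon\wedge1)\,t^{1/K},\qquad m(t,\epsilon)\le C\epsilon^\gamma\,t^{1/K-1/\beta},\qquad m(t,\epsilon)=0\ \text{ if }\epsilon\le ct^{(D-d)/\beta}.\tag{A.7}$$
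The third is Lemma A.4.

For the first, take a maximal $r_1$-separated subset of $E$, with $r_1$ as in Lemma A.5. By Lemma A.4 it has at most $C$ points. By Lemma A.5, $E\cap S_t$ therefore has volume at most $Ct^{1/K}$. On $\{\mu_t<\epsilon\}$ the density is at most $\epsilon\wedge\kappa^{-1}$, and the bound follows.

For the second, put $r=r_1h_t/4$. Let $(x_i)$ be a maximal $r$-separated subset of $E\cap S_t\cap\{\mu_t<\epsilon\}$. Lemma A.5 and A3 give
$$\mu(S_t\cap B(x_i,r))\le Cr^{d-1}t^{1/K}\sup_{B(x_i,r)}\mu\le C\,\frac{t^{1/K}}r\,\mu(B(x_i,2r)).$$
The balls $B(x_i,2r)$ have bounded overlap and lie in $\{\mu<\epsilon\}$. Summing over $i$ and using A4 proves the bound.

Now let $\tau=(s/n)^{\beta/(2\beta+d+\theta)}$ and $\epsilon=s/(nt^q)$, so that $\epsilon=\tau^{\theta/\beta}$ at $t=\tau$. By A2 and the first bound, $m(t,\epsilon)\le Ct^{\bar\alpha}$. The levels $t\le\tau$ thus contribute at most $C\tau^{1+\bar\alpha}$ to the inner sum of (3.1). For $t>\tau$ there are three cases.

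- If $\theta=A$, use $t\,m(t,\epsilon)\le C\epsilon\,t^{1+1/K}$.
- If $\theta=(A+1)/\gamma$, use $t\,m(t,\epsilon)\le C\epsilon^\gamma t^{1+1/K-1/\beta}$.
- If $\theta=D-d$, then $m(t,\epsilon)=0$ unless $t\le C\tau$.

In the first two cases, the bound is a negative power of $t$, because $q>2$ and $\gamma>1$. It equals $C\tau^{1+\bar\alpha}$ at $t=\tau$. So in all three cases the inner sum is at most $C\tau^{1+\bar\alpha}$. Summing over $s$ completes the proof. ∎

### A.3. Technical results

By equivalence of norms, a polynomial $p$ of degree at most $\ell$ satisfies, for $0<\sigma\le r$ and every multi-index $\mathbf k$ of order $|\mathbf k|$,
$$\|p\|_{B(y,r)}\le C(r/\sigma)^\ell\|p\|_{B(y,\sigma)},\qquad\|\partial^{\mathbf k}p\|_{B(y,r)}\le Cr^{-|\mathbf k|}\|p\|_{B(y,r)}.\tag{A.8}$$
Applied to $T_xg-T_yg$, this shows that the derivatives of order $\ell$ of $g\in\Sigma(\beta,L)$ are $(\beta-\ell)$-Hölder with constant $CL$. The converse follows from Taylor's formula. In particular, a sum of functions of $\Sigma(\beta,L)$ with disjoint supports lies in $\Sigma(\beta,CL)$. Applied to $T_xf$ on $B(x,1)$, (A.8) also shows that under A1 the derivatives of $f$ of order at most $\ell$ are bounded by $C$. They therefore have a modulus of continuity that is uniform over the class.

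**Proposition A.2.** *Under A1 and A3, for all $x\in\mathbb R^d$ and $t\in\mathcal T$,*
$$\mathbb P\big(|\hat f_t(x)-f(x)|\ge t/2\big)\le C\exp(-cn\mu_t(x)t^q).$$

*Proof.* Write $h=h_t$ and $N=d+2\ell$. We may assume that $\mu_t(x)>0$.

*A ball on which the design is nondegenerate.* We use a point selection argument in the spirit of the doubling lemma of [PQS07]. Let $\Delta(z)=(h-|z-x|)_+$, and choose $y$ at which $\mu\Delta^N$ is at least half its supremum. Let $\sigma=\vartheta\Delta(y)$, where $\vartheta\le1/2$ is a constant fixed below, and let $B=B(y,\sigma)\subset B(x,h)$. Then
$$\mu\le2^{N+1}\mu(y)\ \text{ on }B,\qquad\mu(y)\sigma^N\ge c\,\vartheta^N\mu_t(x)h^N .$$
By A3, the conditional density of $(X-y)/\sigma$ given $X\in B$ is at most $2^{N+1}/\kappa$.

Let $U$ be the vector of monomials of degree at most $\ell$. By compactness, the volume of $\{|v^\top U|\le\varepsilon\}\cap B(0,1)$ tends to $0$ with $\varepsilon$, uniformly over unit vectors $v$. So the conditional second moment matrix of $U((X-y)/\sigma)$ has smallest eigenvalue at least $2c_0$, for a constant $c_0>0$ that does not depend on $\vartheta$.

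*Admissible weights.* Let $k$ be the number of sample points in $B$, and let $\hat G$ be the corresponding empirical second moment matrix. By the Chernoff and Hoeffding inequalities, with probability at least $1-Ce^{-cn\mu(B)}$ we have $k\ge n\mu(B)/2$ and $\hat G\succeq c_0I$. On this event, put
$$\lambda_i=\frac1k\,U\Big(\frac{x-y}\sigma\Big)^{\!\top}\hat G^{-1}\,U\Big(\frac{X_i-y}\sigma\Big)\mathbf 1_{\{X_i\in B\}} .$$
These weights satisfy $\sum_i\lambda_ip(X_i)=p(x)$ for every polynomial $p$ of degree at most $\ell$, and $|\lambda_i|\le C(h/\sigma)^\ell/k$. For $g\in\Sigma(\beta,L)$, subtracting $T_yg$ gives
$$\Big|\sum_i\lambda_ig(X_i)-g(x)\Big|\le Lh^\beta+CL(h/\sigma)^\ell\sigma^\beta\le Lh^\beta(1+C\vartheta^{\beta-\ell}).$$
Since $\ell<\beta$, we can fix $\vartheta$ so that this is at most $2Lh^\beta=t/4$. Then $\lambda\in W_t(x)$. Moreover,
$$\mu(B)\ge\kappa\mu(y)\sigma^d\ge c\mu_t(x)h^d,\qquad\sum_i\lambda_i^2\le\frac{C(h/\sigma)^{2\ell}}{n\mu(y)\sigma^d}\le\frac C{n\mu_t(x)h^d}.$$

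*Conclusion.* The weights of $\hat f_t(x)$ depend only on the design. On the above event they have bias at most $t/4$, and norm at most that of $\lambda$. Conditionally on the design, Hoeffding's inequality bounds the probability that the noise exceeds $t/4$ by $2\exp(-cn\mu_t(x)h^dt^2)$. Since $h^dt^2\asymp t^q$, the proof is complete. ∎

**Lemma A.1.** *There are $\Lambda_0,c>0$, depending only on $d$ and $\beta$, with the following property. Let $g\in\Sigma(\beta,L')$ and suppose that $\omega=\|g\|_{B(x,r)}\ge\Lambda_0L'r^\beta$. Then every ball $B(y,\sigma)\subset B(x,r)$ contains a ball of radius $c\sigma$ on which $|g|\ge c(\sigma/r)^\beta\omega$. In particular, $g\ne0$ almost everywhere on $B(x,r)$.*

*Proof.* Let $p=T_yg$. For large $\Lambda_0$, we have $|g-p|\le\omega/2$ on $B(x,r)$, so $\|p\|_{B(y,2r)}\ge\omega/2$. By (A.8), $|p|\ge c(\sigma/r)^\beta\omega$ on some ball of radius $c\sigma$ inside $B(y,\sigma)$. On that ball, $|g-p|\le L'\sigma^\beta\le(\sigma/r)^\beta\omega/\Lambda_0$. This proves the first claim. The zero set of $g$ then has no Lebesgue density point in $B(x,r)$, which proves the second. ∎

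**Lemma A.2.** *Let $w\ge0$ be bounded and $\frac1{100}$-Lipschitz. There is a countable cover $\mathcal Q$ of $\{w>0\}$ by balls $Q=B(x_Q,w_Q)$, with $w_Q=w(x_Q)$, such that each $10Q$ meets at most $C$ of the balls $10Q'$.*

*Proof.* Apply Vitali's covering lemma to the balls $B(x,w(x)/5)$, and dilate the resulting disjoint family by $5$. On $10Q$ we have $0.9w_Q\le w\le1.1w_Q$. So dilates that meet have comparable radii, and a volume count concludes. ∎

The next lemma moves the mass of $\mu$ into prescribed balls while preserving A3 and A4.

**Lemma A.3.** *Let $\mu$ satisfy A3 and A4. Let $w\le\frac1{100}$ and $\mathcal Q$ be as in Lemma A.2, and fix $\zeta\in(0,1)$ and $N\ge1$. Suppose that, for each $Q\in\mathcal Q$, a ball of radius $\zeta\sigma$ is marked inside every ball $B(y,\sigma)\subset10Q$.*

*Then one can attach to each $Q$ finitely many "atoms" $a$, each consisting of a height $e_a>0$ and a marked ball $G_a$ of radius $\zeta\sigma_a$ with $\sigma_a\le w_Q$, such that*
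$$\sum_{a\text{ of }Q}e_a\sigma_a^d\Big(\frac{\sigma_a}{w_Q}\Big)^N\ge c\mu(Q),\qquad\sum_{a\text{ of }Q}e_a\sigma_a^d\Big(\frac{w_Q}{\sigma_a}\Big)^N\le C\mu(3Q).\tag{A.9}$$
*Moreover, $\nu=\mu\mathbf 1_{\{w=0\}}+\sum_ae_a\mathbf 1_{G_a}$ has total mass $\asymp1$, satisfies A3 with a constant $c$, and obeys $\nu(\{\nu<\epsilon\})\le C\psi(\epsilon)$. The constants depend only on $d,\kappa,\zeta,N$.*

*Proof.* We use twice the following consequence of Hölder's inequality, valid for $u_i\ge0$ and $p\ge1$:
$$\sum_{i\ge0}2^{i/2}u_i^p\ge c_p\Big(\sum_{i\ge0}u_i\Big)^p.\tag{A.10}$$

*Heights and sizes.* A ball $Q$ with $\mu(Q)=0$ receives no atom. Otherwise, for $\rho\in[w_Q,2w_Q]$, let $j(\rho)=\lceil\log_2\sup_{B(x_Q,\rho)}\mu\rceil$. This function is nondecreasing, with first value $j_0(Q)$ and last value $j_1(Q)$. Let $\sigma_j$ be the length of the interval on which it equals $j$, so that $\sum_j\sigma_j=w_Q$. Keep the indices $j$ with
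$$\sigma_j\ge c_1w_Q\,2^{-(j_1-j)/(2N)},$$
where $c_1\le1$ is so small that the kept lengths add up to at least $w_Q/2$. Each kept index gives an atom of height $2^j$ and size $\sigma_j$.

By (A.10), the first sum in (A.9) is at least $c2^{j_0}w_Q^d\ge c\mu(Q)$. The second is at most $Cw_Q^d\sum_{j\le j_1}2^{j}2^{(j_1-j)/2}\le C2^{j_1}w_Q^d$, which is at most $C\mu(3Q)$ by A3. This proves (A.9). By bounded overlap, the total mass of $\nu$ is of order $1$.

*Tail.* Let $j$ be a kept index, whose interval starts at $\rho$. There is $y\in B(x_Q,\rho+\sigma_j/3)$ with $\mu(y)>2^{j-1}$, and $\mu\le2^j$ on $B(y,\sigma_j/3)\subset2Q$. By A3, this ball has mass at least $\kappa2^{j-1}(\sigma_j/3)^d$. At most half of that amount comes from points where $\mu\le\kappa2^{j-2-d}$. Hence
$$2^j\sigma_j^d\le C\mu\big(2Q\cap\{c2^j<\mu\le2^j\}\big).$$
Sum over $Q$ and over $2^j<\epsilon$. The atoms of height less than $\epsilon$ have total mass at most $C\mu(\{\mu<\epsilon\})$. This gives the tail bound, wherever the atoms are placed.

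*Placement.* Call $Q$ a root if $j_0(Q)=j_1(Q)$. A root has a single atom, of size $w_Q$, which we place in the ball marked inside $Q$.

If $Q$ is not a root, choose $Q^+\in\mathcal Q$ containing a point of $2Q$ at which $\mu>2^{j_1(Q)-1}$. Then
$$j_0(Q^+)\ge j_1(Q)>j_0(Q).\tag{A.11}$$
Since $\mu$ is bounded, iterating $Q\mapsto Q^+$ reaches a root. We place the atoms by induction on the number of iterations needed. We ensure that the last atom placed for $Q$ has its center within $w_Q$ of $x_Q$.

Start from the center of the last atom of $Q^+$, which is within $5w_Q$ of $x_Q$. Take the atoms $a$ of $Q$ by decreasing height. For each one, move from the current point towards $x_Q$ by $11\sigma_a$, stopping at $x_Q$ if it is reached, and call the new point $y$. Let $G_a$ be the ball marked inside $B(y,\sigma_a)$. Its center becomes the current point.

In one step, the distance $\Delta$ to $x_Q$ becomes at most $\max\{\Delta-10\sigma_a,\,w_Q\}$. So all the balls used lie in $10Q$. Since $\sum\sigma_a\ge w_Q/2$, the final distance is at most $w_Q$, as required.

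Each atom $a$ of a non-root now has a predecessor, whose center is within $12\sigma_a$ of its own. Following predecessors gives a finite chain $a=a_0,a_1,\dots$ that ends at the atom of a root. By (A.11), the heights along this chain are nondecreasing and take each value at most twice. Hence $e_{a_i}\ge2^{(i-1)/2}e_a$.

*Minimal mass.* It suffices to prove that $\nu(B(x,Cr))\ge c\nu(x)r^d$ for $r\le1$. If $r\ge w(x)$, every $Q$ that meets $B(x,r)$ has $w_Q\le2r$. So (A.9) gives
$$\nu(B(x,Cr))\ge c\,\mu(B(x,r))\qquad\text{for }r\ge w(x).\tag{A.12}$$
Together with A3 for $\mu$, this settles the case $w(x)=0$.

Otherwise, we may assume that $x$ lies in some atom. Let $a$ be the highest such atom, attached to $Q$ say. Bounded overlap and the dyadic heights give $\nu(x)\le Ce_a$. There are three cases.

- If $r\le\sigma_a$, the atom $a$ alone gives $\nu(B(x,r))\ge ce_ar^d$.
- If $r\ge w_Q/2$, take $y\in2Q$ with $\mu(y)>e_a/2$. Then $B(y,r)\subset B(x,25r)$, and we conclude by A3 and (A.12).
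- If $\sigma_a<r<w_Q/2$, we follow the chain starting at $a$.

In the last case, the sizes along the chain add up to at least $r$. If not, the root $Q'$ at its end would have $w_{Q'}<r<w_Q/2$ and $|x_{Q'}-x_Q|\le14r+10w_Q\le17w_Q$. This contradicts the Lipschitz property of $w$. So let $k$ be the first index with $\sum_{i\le k}\sigma_{a_i}\ge r$. The centers of $a_0,\dots,a_k$ lie within $13r$ of $x$. By (A.10),
$$\nu(B(x,14r))\ge c\,e_a\sum_{i\le k}2^{i/2}(\sigma_{a_i}\wedge r)^d\ge c\,e_ar^d .\qquad∎$$

The last two lemmas concern light polynomial tails. The first uses an iteration of De Giorgi type, similar to the one that derives lower volume bounds from Sobolev inequalities (see [HKT08]).

**Lemma A.4.** *Assume A3 and A4 with $\psi(\epsilon)=\epsilon^\gamma$ and $\gamma>1$. If $\mu(x)>0$ and $0<r\le1$, then $\sup_{B(x,r)}\mu\ge cr^{D-d}$ and $\mu(B(x,r))\ge cr^D$.*

*Proof.* Let $r_i=2^{-i}r$ and $a_i=\sup_{B(x,r_i)}\mu$. Assumptions A3 and A4 give
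$$\kappa\,a_{i+1}r_{i+1}^d\le\mu(B(x,r_i))\le a_i^\gamma .$$
Since $\gamma(D-d)=D$, the numbers $b_i=a_i/r_i^{D-d}$ satisfy $b_{i+1}\le\kappa^{-1}2^Db_i^\gamma$. If $b_0^{\gamma-1}\le\kappa2^{-D}$, they are nonincreasing and $a_i\to0$. This is impossible, because $a_i\ge\mu(x)>0$. The first claim follows. The second follows from the first, applied with radius $r/2$, and from A3. ∎

**Lemma A.5.** *Assume A1–A4 with $\psi(\epsilon)=\epsilon^\gamma$ and $\alpha\beta>D$, and let $K=\lfloor D/\alpha\rfloor$. If $\mu(x)>0$ and $f(x)\ne0$, then*
$$\max_{|\mathbf k|\le K}|\partial^{\mathbf k}f(x)|\ge c .$$
*If $K\ge1$, there is also a constant $r_1\in(0,1]$ such that, for such $x$ and for all $r\le r_1$ and $t\le1$, the set $B(x,r)\cap\{|f|<2t\}$ has volume at most $Cr^{d-1}t^{1/K}$.*

*Proof.* Note that $K\le\ell$. Let $\omega(r)=\|f\|_{B(x,r)}$ for $r\le1$. If $\omega(r)\ge\Lambda_0Lr^\beta$, then $f\ne0$ almost everywhere on $B(x,r)$ by Lemma A.1. Assumption A2 and Lemma A.4 then give $M\omega(r)^\alpha\ge cr^D$. Thus
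$$\omega(r)\ge\Lambda_0Lr^\beta\quad\Longrightarrow\quad\omega(r)\ge c_2r^{D/\alpha}.$$
Since $D/\alpha<\beta$, there is a constant $r_0$ such that $c_2r^{D/\alpha}>\Lambda_0Lr^\beta$ on $(0,r_0]$. On this interval, the continuous function $\omega(r)/r^\beta$ never equals $\Lambda_0L$. It tends to infinity at $0$, because $f(x)\ne0$. So it stays above $\Lambda_0L$, and for all $r\le r_0$,
$$c_2r^{D/\alpha}\le\omega(r)\le C\max_{|\mathbf k|\le K}|\partial^{\mathbf k}f(x)|+Cr^{(K+1)\wedge\beta}.$$
The last exponent exceeds $D/\alpha$. Taking for $r$ a small constant proves the first claim.

It follows that there are $k\le K$ and a unit vector $v$ such that the directional derivative satisfies $|\partial_v^kf(x)|\ge c$. By uniform continuity, $|\partial_v^kf|\ge c/2$ on $B(x,r_1)$ for a constant $r_1$.

If $k=0$, the set $B(x,r)\cap\{|f|<2t\}$ is empty unless $t\ge c/4$, in which case the bound is trivial. If $k\ge1$, we use the sublevel set estimate (see [CCW99]): if $g$ is of class $C^k$ on an interval and $|g^{(k)}|\ge1$ there, then $\{|g|\le t\}$ has length at most $C_kt^{1/k}$. Apply it on each line parallel to $v$, and integrate over the lines that meet $B(x,r)$. Since $t^{1/k}\le t^{1/K}$, the second claim follows. ∎
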